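# Trotter limit of the quantum transfer matrix and thermal form factor series for spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum transfer matrix of an arbitrary translation invariant nearest-neighbour spin chain as the Trotter number tends to infinity. At every positive temperature its whole non-zero spectrum converges, and so do the corresponding terms of the thermal form factor expansion. The limiting series gives the complete asymptotics of dynamical two-point functions in space-like cones. Truncated to at most $m$ eigenvalues, it reproduces the correlation at distance $m$ up to an error $m^{-m+o(m)}$. The static series is exact for reflection positive chains, such as the zero-field XYZ antiferromagnet. We construct a chain for which it converges to the wrong value.

## 1 Introduction

Suzuki's quantum transfer matrix method [16] applies the Trotter product formula to the Gibbs operator of a spin chain and reads the resulting two-dimensional model in the spatial direction. In Klümper's form [9] it is a standard tool for integrable chains at positive temperature. The subdominant eigenvalues are interpreted as correlation lengths, and the expansion in eigenvectors is the thermal form factor series [5]. Both require a limit of matrices which are in general non-normal and grow exponentially in dimension.

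Let $h=h^*$ act on $\mathbb C^d\otimes\mathbb C^d$, let $\beta>0$, and put
$$H_L=\sum_{x\in\mathbb Z/L\mathbb Z}h_{x,x+1},\qquad Z_L=\operatorname{tr}e^{-\beta H_L}.$$
Finite-range chains take this form after grouping sites. Let $\alpha_t$ be the dynamics of the infinite chain and $\varphi$ its Gibbs state. For observables $X,Y$ on the sites $0,\dots,k-1$ we consider
$$f_m(t)=\varphi(\alpha_t(X)Y_m),\qquad m\ge k,$$
where $Y_m$ is the translate of $Y$ by $m$ sites.

**Assumption 1.1.**

(Q1) The $d\times d$ matrices $g,A_a,B_a$, $1\le a\le q$, satisfy
$$H_L=\sum_x\Big(g_x-\sum_aA_{a,x}B_{a,x+1}\Big),\qquad L\ge3 .$$

(Q2) The $d\times d$ matrices $M^{\mu\nu}=M^{\mu\nu}(\tau)$, $0\le\mu,\nu\le q$, satisfy, as $\tau\to0$ and for $a,a'\ge1$,
$$\begin{aligned}M^{00}&=I-\tau g+O(\tau^2),& M^{0a}&=\sqrt\tau\,(A_a+O(\tau)),\\ M^{a0}&=\sqrt\tau\,(B_a+O(\tau)),& M^{aa'}&=O(\tau).\end{aligned}$$

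These conditions describe a Trotter scheme and can be met for every $h$. Section 4 verifies them for the staggered six-vertex scheme of the XXZ chain.

For $\tau=\beta/N$ and a one-site observable $X$, define
$$Q_{N,X}(\mu,\nu)=\operatorname{tr}\big(M^{\mu_N\nu_N}\cdots M^{\mu_1\nu_1}X\big),\qquad \mu,\nu\in\{0,\dots,q\}^N .$$
The *quantum transfer matrix* is $Q_N=Q_{N,I}$. For $k$ sites we set $Q_{N,X_1\otimes\dots\otimes X_k}=Q_{N,X_1}\cdots Q_{N,X_k}$ and extend linearly. The Trotter approximant of $f_m(0)$ is
$$f_{N,m}=\lim_{L\to\infty}\frac{\operatorname{Tr}\big(Q_{N,X}Q_N^{m-k}Q_{N,Y}Q_N^{L-m-k}\big)}{\operatorname{Tr}Q_N^L}. \tag{1.1}$$
If $Q_N$ is diagonalisable and has a simple dominant eigenvalue $\Lambda_{N,0}$, then for $m>k$ it takes the form
$$f_{N,m}=\sum_jF_{N,j}\,(\Lambda_{N,j}/\Lambda_{N,0})^m. \tag{1.2}$$

Kozlowski [10, Section 8.1.2] divides the justification of the Trotter limit of (1.2) into two steps.

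**(P1)** Take the limit of the individual terms.

**(P2)** Prove that the series of these limits converges, and that its sum is the limit of (1.2).

For the XXZ chain at high temperature, Göhmann, Goomanee, Kozlowski and Suzuki [7] established the dominant eigenvalue and the limits of a family of subdominant ones. Faulmann, Göhmann and Kozlowski [6] treated a class of Bethe states at low temperature. A formula for the leading space-like asymptotics was proposed in [8]. For general chains, Araki's theorem [1] gives an exponential upper bound on connected correlations.

We solve (P1) for every chain and every temperature, with colliding eigenvalues grouped together (Theorem 3.7). The limiting eigenvalue ratios $\lambda$ accumulate only at zero, and at most $R\,e^{C\sqrt{\log R}}$ of them satisfy $|\lambda|>1/R$. They yield the expansion
$$f_m(t)\sim\sum_{\lambda}\sum_{n\in\mathbb Z}a_{\lambda,n}(m)\,\lambda^m e^{2\pi nt/\beta} \tag{1.3}$$
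with polynomials $a_{\lambda,n}$. For each $\rho>0$, finitely many terms give $f_m(t)$ up to $O(\rho^m)$ in a cone $|t|\le\varepsilon m$. For fixed $t$, at most $m$ eigenvalues give it up to
$$\exp\big(-m\log m+Cm\sqrt{\log m}\,\big), \tag{1.4}$$
see Theorem 3.8 and Corollary 3.9.

Statement (P2) is false in general. In Theorem 4.2 every limiting term vanishes, although $f_m(0)=\exp(-2m\log m+O(m))$. Hence a factorially small error cannot be avoided.

On the other hand, (P2) holds for reflection positive chains (Theorem 3.10), including the zero-field XXZ antiferromagnet with $\Delta\ge0$. For the XXZ chain in a non-zero field, or with $\Delta<0$, we obtain (P1), (1.3) and (1.4). We do not decide exact convergence in these cases.

The limiting operator is an integral operator on bond histories. For the spin-one antiferromagnet this operator, its trace formula and its self-adjointness appear in the proof of the Haldane gap [13] and in Tasaki's study of Gibbs states [18]. A discrete version with convergent traces is used in [14], and a formal version for general chains is the continuous matrix product operator of [17]. Our embedding of $Q_N$ is the toy Fock space embedding, see [3]. The new ingredients concern the non-self-adjoint case: norm convergence, Schatten bounds for all $p>1$, a spectral gap and resolvent estimates. We also pass from imaginary to real time.

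Section 2 introduces the limiting operator. Section 3.1 contains the estimates and Section 3.2 the theorems. Section 4 treats the XXZ chain and the counterexample.

**Notation.** We write $\|\cdot\|_p$ for Schatten norms and $\omega_n=2\pi n/\beta$. The symbol $\operatorname{tr}$ refers to spin spaces and $\operatorname{Tr}$ to transfer operators. Constants $C,c$ may depend on $\beta$ and on the data in Assumption 1.1, and $C_{X,Y}$ also on the observables. Eigenvalues are counted with algebraic multiplicity, but $\sum_\lambda$ runs over distinct non-zero eigenvalues. For Lidskii's theorem and Weyl's inequality see [15].

## 2 Transfer operators

We use two standard facts, see [2] and [4, Section 6.2].

- A spin chain with a uniformly bounded nearest-neighbour interaction, translation invariant or not, has exactly one KMS state at each $\beta$.
- Its finite-volume Gibbs states converge locally to that state, whatever terms are added at the boundary.

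By the KMS condition, $f_m$ extends to a bounded continuous function on $-\beta\le\operatorname{Im}t\le0$ which is holomorphic inside, and $f_m(t-i\beta)=\varphi(Y_m\alpha_t(X))$ for real $t$. The corresponding functions on rings are uniformly bounded in this strip and converge on its boundary. Hence
$$f_m(-is)=\lim_{L\to\infty}Z_L^{-1}\operatorname{tr}\big(e^{-(\beta-s)H_L}Xe^{-sH_L}Y_m\big),\qquad 0\le s\le\beta. \tag{2.1}$$

A *history* is a finite, possibly empty, sequence $\gamma=((s_1,a_1),\dots,(s_n,a_n))$ with $0<s_1<\dots<s_n<\beta$ and $1\le a_i\le q$. Put $|\gamma|=n$. The set $\Gamma$ of histories carries Lebesgue measure in the times and counting measure in the labels, so that $\int c^{|\gamma|}d\gamma=e^{cq\beta}$.

Let $\gamma,\gamma'$ have no common time, and let $u_1<\dots<u_l$ be their merged times. Put $V_i=B_a$ if $(u_i,a)\in\gamma$ and $V_i=A_a$ if $(u_i,a)\in\gamma'$. Define
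$$W(\gamma,\gamma')=e^{-(\beta-u_l)g}V_l\,e^{-(u_l-u_{l-1})g}\cdots V_1e^{-u_1g}.$$
Then
$$\|W(\gamma,\gamma')\|\le C^{1+|\gamma|+|\gamma'|}. \tag{2.2}$$
For a one-site $X$, the kernel $\operatorname{tr}(W(\gamma,\gamma')X)$ therefore defines a Hilbert–Schmidt operator $T_X$ on $L^2(\Gamma)$. Put $T=T_I$. For $k$ sites we define $T_X$ by products and linearity, as for $Q_{N,X}$.

Rotation of all times modulo $\beta$ gives a strongly continuous $\beta$-periodic unitary group, $(U(s)\psi)(\gamma)=\psi(\gamma-s)$. By cyclicity of the trace, the kernel of $U(s)T_XU(-s)$ has $X$ inserted at time $s$ instead of time $0$. In particular $U(s)$ commutes with $T$.

Expand the exponentials in (2.1) in Dyson series with respect to the bond terms in (Q1). This assigns a history $\gamma_x$ to each bond $(x,x+1)$. The site $x$ contributes $\operatorname{tr}W(\gamma_{x-1},\gamma_x)$, with an insertion if it carries an observable. All integrals converge absolutely by (2.2). We obtain
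$$Z_L=\operatorname{Tr}T^L,\qquad L\ge3, \tag{2.3}$$
and, for $L>m+k$,
$$\operatorname{tr}\big(e^{-(\beta-s)H_L}Xe^{-sH_L}Y_m\big)=\operatorname{Tr}\big(U(s)T_XU(-s)T^{m-k}T_YT^{L-m-k}\big). \tag{2.4}$$

To compare $Q_N$ with $T$, divide $[0,\beta)$ into $N$ cells of length $\tau$. For $\mu\in\{0,\dots,q\}^N$, let $\Gamma_\mu$ consist of the histories with no point in cell $j$ if $\mu_j=0$, and with exactly one point there, labelled $\mu_j$, otherwise. Its measure is $\tau^{|\mu|}$, where $|\mu|$ counts the non-zero entries. Thus $J_Ne_\mu=\tau^{-|\mu|/2}1_{\Gamma_\mu}$ defines an isometry. We put
$$T_{N,X}=J_NQ_{N,X}J_N^*,\qquad T_N=J_NQ_NJ_N^* .$$

## 3 Results

Assumption 1.1 is in force throughout. The following uniqueness property will be used several times.

**Remark 3.1.** Suppose that a finite sum $\sum_{|\lambda|>r}p_\lambda(m)\lambda^m$ with polynomial coefficients is $O(r^m)$. Then all $p_\lambda$ vanish, because the generating function of the sum has no pole in $|z|<1/r$.

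### 3.1 Auxiliary estimates

**Lemma 3.2.** *For every local $X$ one has $\|T_{N,X}-T_X\|_2=O(N^{-1/2})$. If $|\phi(\gamma)|,|\psi(\gamma)|\le c^{1+|\gamma|}$ for some $c$, then $\langle\psi,(T_N-T)\phi\rangle=O(N^{-1})$.*

*Proof.* It suffices to treat a one-site $X$ with $\|X\|\le1$. Put $l=|\gamma|+|\gamma'|$. Let $\mathcal B_N$ be the set of pairs $(\gamma,\gamma')$ for which some cell contains at least two of the $l$ points. For every $c>0$,
$$\iint_{\mathcal B_N}c^{\,l}\,d\gamma\,d\gamma'\le\frac1N\sum_l\binom l2\frac{(2cq\beta)^l}{l!}=O(N^{-1}). \tag{3.1}$$

The kernel of $T_{N,X}$ equals $\tau^{-(|\mu|+|\nu|)/2}Q_{N,X}(\mu,\nu)$ on $\Gamma_\mu\times\Gamma_\nu$ and vanishes outside these sets. By (Q2) it is bounded by $C^{l+1}$.

Outside $\mathcal B_N$ we compare the two ordered products cell by cell. An empty cell contributes $M^{00}=e^{-\tau g}+O(\tau^2)$. In an occupied cell, the factors of both products are $V_i+O(\tau)$. Telescoping bounds the difference by $C^{l+1}(N\tau^2+l\tau)$.

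After enlarging $C$, the kernel of $T_{N,X}-T_X$ is thus bounded by $C^{l+1}(\tau+1_{\mathcal B_N})$. Both assertions follow from (3.1). ∎

**Lemma 3.3.** *For $1<p\le2$ one has $\|T\|_p\le e^{C/(p-1)}$.*

*Proof.* For $d\times d$ matrices with operator entries, put
$$[\mathbf A]=\max_i\sum_{i'}\|\mathbf A^{ii'}\|_p,\qquad(\mathbf A\circ\mathbf B)^{ii'}=\sum_l\mathbf A^{il}\otimes\mathbf B^{li'}.$$
Schatten norms are multiplicative on tensor products, so $[\mathbf A\circ\mathbf B]\le[\mathbf A][\mathbf B]$.

Take $N=2^K$. Regard $M$ as a $d\times d$ matrix $\mathbf W_0$ of operators on $\mathbb C^{q+1}$, and set $\mathbf W_{j+1}=\mathbf W_j\circ\mathbf W_j$. Then $Q_N=\sum_i\mathbf W_K^{ii}$.

Let $\ell_j=2^j\tau$, and let $P_j$ be the projection onto $e_0^{\otimes2^j}$. Write
$$\mathbf W_j=\mathbf P_j+\mathbf F_j+\mathbf G_j,\qquad \mathbf P_j^{ii'}=\delta_{ii'}P_j,\qquad \mathbf G_j^{ii'}=(I-P_j)\mathbf W_j^{ii'}(I-P_j).$$
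Each entry of $\mathbf F_j$ is supported on the zeroth row and column, so it has rank at most two. For $n=2^j\le N$, condition (Q2) gives $\|(M^{00})^n-I\|\le C\ell_j$ and
$$\sum_{\nu\ne0}\|M^{0\nu_n}\cdots M^{0\nu_1}\|^2\le(\|M^{00}\|^2+C\tau)^n-\|M^{00}\|^{2n}\le C\ell_j .$$
The column is estimated in the same way. With $x_j=[\mathbf G_j]$, there is therefore a $c\ge1$, independent of $p$, $j$ and large $K$, such that
$$[\mathbf F_j]\le c\sqrt{\ell_j},\qquad x_0\le c\ell_0 .$$

Compression by $I-P_{j+1}$ annihilates $\mathbf P_j\circ\mathbf P_j$, $\mathbf P_j\circ\mathbf F_j$ and $\mathbf F_j\circ\mathbf P_j$. Each entry of $\mathbf P_j\circ\mathbf G_j+\mathbf G_j\circ\mathbf P_j$ is an orthogonal direct sum of two copies of the corresponding entry of $\mathbf G_j$. Consequently
$$x_{j+1}\le2^{1/p}x_j+\big(c\sqrt{\ell_j}+x_j\big)^2. \tag{3.2}$$

Put $\kappa=2-2^{1/p}\in[(p-1)/2,\,1]$ and $\ell_*=\kappa^2/(16c^2)$. Take $K$ so large that $\tau\le\ell_*$. We claim that
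$$x_j\le4c^2\ell_j/\kappa\le c\sqrt{\ell_j}\qquad\text{whenever } j\le K,\ \ell_j\le\ell_* .$$
The second inequality is the condition $\ell_j\le\ell_*$. The first holds for $j=0$. If it holds for $j$, then (3.2) gives
$$x_{j+1}\le(2-\kappa)\,4c^2\ell_j/\kappa+4c^2\ell_j=4c^2\ell_{j+1}/\kappa,$$
which proves the claim.

Choose the largest $j\le K$ with $\ell_j\le\ell_*$. Then $\ell_j\ge\min\{\beta,\ell_*/2\}$, and
$$\|Q_N\|_p\le d\,[\mathbf W_j]^{\beta/\ell_j}\le d\big(1+2c\sqrt{\ell_j}\big)^{\beta/\ell_j}\le e^{C/(p-1)} .$$
By Lemma 3.2 the singular values of $T_N$ converge to those of $T$. Fatou's lemma completes the proof. ∎

The kernel of $T$ need not be positive. We obtain the dominant eigenvalue by reconnecting rings.

**Lemma 3.4.** *The spectral radius $\Lambda_0$ of $T$ is positive and is an algebraically simple eigenvalue. All other eigenvalues have smaller modulus.*

*Proof.* We first show that
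$$\frac{Z_{L+L'}}{Z_LZ_{L'}}\to1\qquad\text{as }L,L'\to\infty. \tag{3.3}$$
Consider two uncoupled copies of the chain on $\mathbb Z\times\{1,2\}$. The local perturbation
$$V=h_{(0,1),(1,2)}+h_{(0,2),(1,1)}-h_{(0,1),(1,1)}-h_{(0,2),(1,2)}$$
crosses the two legs between the positions $0$ and $1$. For $0\le\sigma\le1$, the system perturbed by $\sigma V$ is a nearest-neighbour chain with site space $\mathbb C^{d^2}$. It has a unique KMS state $\varphi_\sigma$.

Let $n=\lfloor\min\{L,L'\}/2\rfloor$, and restrict the legs to $\{n-L+1,\dots,n\}$ and $\{n-L'+1,\dots,n\}$. We close this finite system in two ways.

- Join each right end to the left end of the same leg. For $\sigma=0$ there are two rings of lengths $L,L'$. For $\sigma=1$ there is one ring of length $L+L'$.
- Join each right end to the left end of the other leg. For $\sigma=0$ there is one ring of length $L+L'$. For $\sigma=1$ there are two rings of lengths $L,L'$.

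In both cases the partition function satisfies
$$\log\frac{Z(1)}{Z(0)}=-\beta\int_0^1\langle V\rangle_\sigma\,d\sigma\ \longrightarrow\ -\beta\int_0^1\varphi_\sigma(V)\,d\sigma,$$
where $\langle\cdot\rangle_\sigma$ is the finite-volume Gibbs state. The left-hand sides in the two cases are negatives of each other. Hence the common limit is zero, which is (3.3).

By (2.3) and Lidskii's theorem, $Z_L=\sum_j\Lambda_j^L$, where the $\Lambda_j$ are the non-zero eigenvalues of $T$. Since $Z_L>0$, we have $\Lambda_0>0$. Let $\Lambda_0\zeta_1,\dots,\Lambda_0\zeta_l$ be the eigenvalues of maximal modulus. Then
$$Z_L/\Lambda_0^L=\zeta_1^L+\dots+\zeta_l^L+o(1).$$
Choose $L_i\to\infty$ with $\zeta_j^{L_i}\to1$ for all $j$. Taking $L=L'=L_i$ in (3.3) gives $l/l^2=1$, so $l=1$. Finally $\zeta_1=\lim_iZ_{L_i+1}/\Lambda_0^{L_i+1}\ge0$, so $\zeta_1=1$. ∎

Put $S=T/\Lambda_0$ and $S_X=\Lambda_0^{-k}T_X$. Let $\Pi_\lambda$ be the Riesz projection of $S$ at $\lambda\ne0$, and let $\Pi_{>r}=\sum_{|\lambda|>r}\Pi_\lambda$.

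The projection $\Pi_1$ has rank one. We multiply $U(s)$ by a $\beta$-periodic character so that $U(s)\Pi_1=\Pi_1$; this does not affect (2.4). Write $U(s)=\sum_ne^{i\omega_ns}E_n$ with orthogonal projections $E_n$, which commute with $S$.

Since $S^L\to\Pi_1$ in trace norm, (2.1), (2.3) and (2.4) give
$$f_m(-is)=\operatorname{Tr}\big(\Pi_1S_XU(-s)S^{m-k}S_Y\big). \tag{3.4}$$
We define the amplitudes in (1.3) by
$$a_{\lambda,n}(m)\,\lambda^m=\operatorname{Tr}\big(\Pi_1S_XE_n\Pi_\lambda S^{m-k}S_Y\big). \tag{3.5}$$
Each $a_{\lambda,n}$ is a polynomial, and it is constant if $\lambda$ is semisimple. For a given $\lambda$ only finitely many are non-zero.

**Lemma 3.5.** *There is a $c_0>0$ such that the following holds for all $R\ge3$, with $\mathcal N(R)=R\,e^{c_0\sqrt{\log R}}$.*

*(i) At most $\mathcal N(R)$ eigenvalues of $S$ have modulus greater than $1/R$.*

*(ii) There is an $r\in[1/R,2/R]$ such that $\|S^l(I-\Pi_{>r})\|\le e^{\mathcal N(R)}r^l$ for all $l\ge0$.*

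*Proof.* At most $R^p\|S\|_p^p$ singular values exceed $1/R$. By Weyl's inequality the same holds for the moduli of the eigenvalues. With $p=1+(\log R)^{-1/2}$, Lemma 3.3 bounds this number by $R\,e^{C\sqrt{\log R}}$. This proves (i).

For (ii), truncate the singular value decomposition to write $S=F+G$ with
$$\|G\|\le\frac1{12R},\qquad\|F\|\le\|S\|,\qquad n:=\operatorname{rank}F\le R\,e^{C\sqrt{\log R}} .$$
For $|z|\le6R$ we have
$$I-zS=(I-zG)(I-K(z)),\qquad K(z)=z(I-zG)^{-1}F,$$
and $\|(I-zG)^{-1}\|\le2$. Put $D(z)=\det(I-K(z))$ and $\eta=1+12R\|S\|$. Then $D(0)=1$ and
$$|D(z)|\le\eta^n,\qquad|D(z)|\,\|(I-K(z))^{-1}\|\le\eta^{2n}.$$
For the second bound, restrict to the span of the ranges of $K(z)$ and $K(z)^*$. This space has dimension at most $2n$, and on it $|D(z)|$ is the product of the singular values of $I-K(z)$.

We now use the minimum modulus theorem [11, Chapter I, Theorem 11]. It states that if $D$ is holomorphic on $|z|\le2eR$ and $D(0)=1$, then
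$$\log|D(z)|\ge-(2+\log 30e)\,\log\max_{|w|=2eR}|D(w)|$$
for all $|z|\le R$ outside discs whose radii add up to at most $R/5$.

Some circle $|z|=1/r$ with $R/2\le1/r\le R$ avoids these discs. On that circle, $\|(I-zS)^{-1}\|\le2\eta^{Cn}\le e^{\mathcal N(R)}$ if $c_0$ is large enough. Assertion (ii) follows from
$$S^l(I-\Pi_{>r})=\frac1{2\pi i}\oint_{|\zeta|=r}\zeta^l(\zeta-S)^{-1}d\zeta .\qquad∎$$

To reach real times we use that $f_m$ is nearly periodic in the imaginary direction when $m$ is large. Put
$$\hat f_{m,n}=\frac1\beta\int_0^\beta f_m(-is)\,e^{i\omega_ns}ds,\qquad v=1+2\|h\| .$$

**Lemma 3.6.** *Let $w=\omega_{n_*}\ge v$. For $m\ge k$ and $t\in\mathbb R$,*
$$\Big|f_m(t)-\sum_{|n|\le n_*}\hat f_{m,n}e^{\omega_nt}\Big|\le C_{X,Y}\,e^{2w|t|}(v/w)^{m-k}, \tag{3.6}$$
$$|\hat f_{m,n}|\le C_{X,Y}(v/w)^{m-k}\qquad\text{for }|n|>n_* . \tag{3.7}$$

*Proof.* For real $u$, put $\chi(u)=f_m(u)-f_m(u-i\beta)=\varphi([\alpha_u(X),Y_m])$.

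We recall the Lieb–Robinson argument [12] in its one-dimensional form. Let $C_x(u)$ be the supremum of $\|[\alpha_u(O),Y_m]\|$ over all $O$ of norm one in the algebra of $(-\infty,x]$. The dynamics without the bond $(x,x+1)$ preserves this algebra. Duhamel's formula therefore gives $C_x(u)\le v\,|\int_0^uC_{x+1}(u')\,du'|$ for $x<m$. Iterating, we get
$$C_{m-l}(u)\le2\|Y\|\frac{(v|u|)^l}{l!}\le2\|Y\|(v/w)^le^{w|u|}.$$
Both $X$ and its time derivative are supported in $(-\infty,k]$. Hence
$$|\chi(u)|+|\chi'(u)|\le\delta e^{w|u|},\qquad\delta=C_{X,Y}(v/w)^{m-k}. \tag{3.8}$$

The derivative $f_m'$ is again a two-point function of local observables, so $f_m$ is $C^1$ on the closed strip. Define
$$y_n(u)=\frac1\beta\int_0^\beta f_m(u-is)\,e^{i\omega_ns}ds .$$
Dirichlet's theorem on Fourier series and an integration by parts give
$$f_m(u)-\tfrac12\chi(u)=\lim_{l\to\infty}\sum_{|n|\le l}y_n(u),\qquad y_n'=\omega_ny_n-\frac i\beta\chi. \tag{3.9}$$

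For $|n|\le n_*$, the differential equation and (3.8) yield
$$|y_n(t)-\hat f_{m,n}e^{\omega_nt}|\le\beta^{-1}\delta|t|e^{w|t|}.$$
The sum of these errors is at most $\delta w|t|e^{w|t|}\le\delta e^{2w|t|}$.

Each $y_n$ is bounded on $\mathbb R$. For $n>0$ the differential equation therefore implies
$$y_{\pm n}(t)=\pm\frac i\beta\int_0^\infty e^{-\omega_nu}\chi(t\pm u)\,du .$$
At $t=0$, together with (3.8), this proves (3.7). It also gives
$$\sum_{n>n_*}\big(y_n(t)+y_{-n}(t)\big)=\frac i\beta\int_0^\infty\frac{e^{-wu}}{e^{\omega_1u}-1}\big(\chi(t+u)-\chi(t-u)\big)\,du .$$
By (3.8), $|\chi(t+u)-\chi(t-u)|\le2u\delta e^{w(|t|+u)}$. This justifies the summation under the integral and bounds the result by $C\delta e^{w|t|}$. Inserting these estimates into (3.9) proves (3.6). ∎

### 3.2 Main results

Let $\Lambda_0>|\Lambda_1|\ge|\Lambda_2|\ge\dots$ be the finite or infinite sequence of non-zero eigenvalues of $T$.

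**Theorem 3.7.** *For every $\beta>0$ and every scheme satisfying (Q1) and (Q2), the following holds.*

*(i) For $L\ge3$ one has $Z_L=\sum_j\Lambda_j^L$.*

*(ii) Let $\rho>0$ differ from all $|\Lambda_j|$. The eigenvalues of $Q_N$ of modulus greater than $\rho$ converge, with multiplicities, to the $\Lambda_j$ of modulus greater than $\rho$. For a simple $\Lambda_j$ the error is $O(1/N)$.*

*(iii) The limit (1.1) exists for large $N$, and $f_{N,m}\to f_m(0)$.*

*(iv) Let $\Pi_{N,\lambda}$ be the Riesz projection of $T_N$ for the eigenvalues converging to $\lambda\Lambda_0$. Their contribution to $f_{N,m}$ satisfies*
$$\Lambda_{N,0}^{-m-k}\operatorname{Tr}\big(\Pi_{N,1}T_{N,X}\Pi_{N,\lambda}T_N^{m-k}T_{N,Y}\big)=\sum_na_{\lambda,n}(m)\lambda^m+O(N^{-1/2}).$$

*Proof.* Part (i) is (2.3) combined with Lidskii's theorem.

By Lemma 3.2 the resolvents of $T_N$ converge in norm at the rate $N^{-1/2}$, uniformly on compact subsets of the resolvent set of $T$. The Riesz projections therefore converge at the same rate, and their ranks are eventually constant. This proves the convergence in (ii).

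By Lemma 3.4, $T_N$ has a simple dominant eigenvalue for large $N$. Thus
$$f_{N,m}=\Lambda_{N,0}^{-m-k}\operatorname{Tr}\big(\Pi_{N,1}T_{N,X}T_N^{m-k}T_{N,Y}\big).$$
Now (iii) and (iv) follow from Lemma 3.2, (3.4) and (3.5).

It remains to prove the rate in (ii). Let $\Lambda=\lambda\Lambda_0$ be simple, and choose $\phi,\psi$ with $T\phi=\Lambda\phi$, $T^*\psi=\bar\Lambda\psi$ and $\langle\psi,\phi\rangle=1$. The eigenvalue equations, (2.2) and the Cauchy–Schwarz inequality give $|\phi(\gamma)|,|\psi(\gamma)|\le c^{1+|\gamma|}$ for some $c$.

The vector $\phi_N=\Pi_{N,\lambda}\phi=\phi+O(N^{-1/2})$ is an eigenvector of $T_N$. Its eigenvalue $\Lambda^{(N)}$ satisfies
$$(\Lambda^{(N)}-\Lambda)\langle\psi,\phi_N\rangle=\langle\psi,(T_N-T)\phi\rangle+\langle\psi,(T_N-T)(\phi_N-\phi)\rangle .$$
Both terms on the right are $O(1/N)$ by Lemma 3.2. ∎

**Theorem 3.8.** *For every $R\ge3$ there is an $r\in[1/R,2/R]$, independent of $X$ and $Y$, such that*
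$$\Big|f_m(t)-\sum_{|\lambda|>r}\sum_na_{\lambda,n}(m)\lambda^me^{\omega_nt}\Big|\le C_{X,Y}\,r^{m-k}\exp\big(\mathcal N(R)+CR(1+|t|)\big) \tag{3.10}$$
*for all $m\ge k$ and all $t\in\mathbb R\cup[-i\beta,0]$. The eigenvalues $\Lambda_j$ and the polynomials $a_{\lambda,n}$ do not depend on the choices made in (Q1) and (Q2).*

*Proof.* Take $r$ from Lemma 3.5. For $t=-is$, estimate (3.10) follows from (3.4), (3.5) and Lemma 3.5(ii). The same three statements give
$$\Big|\hat f_{m,n}-\sum_{|\lambda|>r}a_{\lambda,n}(m)\lambda^m\Big|\le C_{X,Y}\,e^{\mathcal N(R)}r^{m-k}. \tag{3.11}$$

Now let $t$ be real, and let $n_*$ be the least integer with $w=\omega_{n_*}\ge vR$. Then $v/w\le r$, and both $w$ and $n_*$ are at most $CR$.

For $|n|>n_*$, the sum in (3.11) is $O(r^m)$ by (3.7). Remark 3.1 shows that $a_{\lambda,n}=0$ whenever $|\lambda|>r$ and $|n|>n_*$. For the remaining $n$ we insert (3.11) into (3.6). This gives (3.10).

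Finally, Remark 3.1 shows that the numbers $Z_L$ determine the $\Lambda_j$ with their multiplicities. Together with (3.11), it also shows that the numbers $\hat f_{m,n}$ determine the $a_{\lambda,n}$. ∎

**Corollary 3.9.** *(i) For every $\rho\in(0,1)$ there is an $\varepsilon>0$ such that, uniformly for real $|t|\le\varepsilon m$,*
$$f_m(t)=\sum_{|\lambda|\ge\rho}\sum_na_{\lambda,n}(m)\lambda^me^{2\pi nt/\beta}+O(\rho^m).$$

*(ii) For large $m$ there are radii $r_m\to0$ with the following properties. At most $m$ eigenvalues of $S$ satisfy $|\lambda|>r_m$. For fixed $X,Y,t$ and large $m$, the left-hand side of (3.10) with $r=r_m$ is bounded by (1.4).*

*Proof.* For (i), take $R=4/\rho$, so that $r\le\rho/2$. If $CR\varepsilon\le\log2$, the right-hand side of (3.10) is $O(\rho^m)$. After decreasing $\varepsilon$, the finitely many terms with $r<|\lambda|<\rho$ are $O(\rho^m)$ as well.

For (ii), take $R=m\,e^{-c_0\sqrt{\log m}}$. Then $\mathcal N(R)\le m$ and $r\le2/R$, so Lemma 3.5(i) and (3.10) give the claim. ∎

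Call the chain *reflection positive* if, for some choice of the matrices in (Q1), there is an antiunitary $\Theta$ on $\mathbb C^d$ with
$$\Theta^2=\pm I,\qquad\Theta g\Theta^{-1}=g,\qquad\Theta A_a\Theta^{-1}=B_a .$$
In this case $T$ is self-adjoint, as in [13, 18]. The spectral theorem then turns Theorem 3.7 into a solution of (P2).

**Theorem 3.10.** *For a reflection positive chain the $a_{\lambda,n}$ are constants, $\sum_{\lambda,n}|a_{\lambda,n}||\lambda|^k<\infty$, and*
$$f_m(-is)=\sum_{\lambda,n}a_{\lambda,n}\lambda^me^{-i\omega_ns},\qquad m>k,\quad0\le s\le\beta. \tag{3.12}$$
*If the $A_a$ generate the full matrix algebra, (3.12) also holds for $m=k$. In particular, (P2) holds for every Trotter scheme satisfying Assumption 1.1.*

*Proof.* By the last assertion of Theorem 3.8 we may use the reflection positive choice in (Q1). Then $\Theta W(\gamma,\gamma')\Theta^{-1}=W(\gamma',\gamma)$, and hence $T=T^*$.

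Let $\phi$ be a unit vector in the range of $\Pi_1$. The $E_n\Pi_\lambda$ are mutually orthogonal projections, and
$$a_{\lambda,n}\lambda^k=\langle S_X^*\phi,E_n\Pi_\lambda S_Y\phi\rangle .$$
The Cauchy–Schwarz and Bessel inequalities give summability. For $m>k$, (3.12) is the spectral decomposition of (3.4).

For $m=k$ we must also show that the range of $T_Y$ is orthogonal to $\ker T$. If $T\psi=0$, the function
$$\gamma'\mapsto\int\overline{\psi(\gamma)}\operatorname{tr}W(\gamma,\gamma')\,d\gamma$$
vanishes almost everywhere. By (2.2) and dominated convergence it is continuous in the times of $\gamma'$, so it vanishes everywhere. Letting the first $l$ times of $\gamma'$ tend to zero gives $T_Y^*\psi=0$ for $Y=A_{a_l}\cdots A_{a_1}$. These products span all one-site observables. The case of $k$ sites follows from the product definition of $T_Y$.

The last assertion follows from (3.12) at $s=0$ and Theorem 3.7(iii) and (iv). ∎

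**Remark 3.11.** The restriction to imaginary time in (3.12) is essential. Suppose that the series (1.3) converges absolutely at $t=\pm t_0$ for some $t_0>0$. Then its sum is holomorphic and $i\beta$-periodic for $|\operatorname{Re}t|<t_0$. By (3.12), this forces $\varphi([\alpha_t(X),Y_m])=0$ for $|t|<t_0$.

## 4 Examples

We first consider the XXZ chain
$$H_L=\sum_xh^0_{x,x+1}-\frac b2\sum_x\sigma^z_x,\qquad h^0=J\big(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\Delta(\sigma^z\otimes\sigma^z+1)\big),$$
with $J>0$. Its staggered six-vertex quantum transfer matrix [7] is
$$\operatorname{tr}_0\big(\mathsf R_{2N,0}^{t_{2N}}\mathsf R_{0,2N-1}\cdots\mathsf R_{2,0}^{t_2}\mathsf R_{0,1}\,e^{\beta b\sigma_0^z/2}\big). \tag{4.1}$$
Here $\mathsf R=\mathsf P(I-\frac\tau2h^0+O(\tau^2))$ is the six-vertex matrix, $\mathsf P$ is the flip, and $t_j$ denotes transposition in space $j$.

**Theorem 4.1.** *Theorems 3.7 and 3.8 and Corollary 3.9 apply to (4.1) for all real $\Delta,b$ and all $\beta>0$. If $b=0$ and $\Delta\ge0$, the static thermal form factor series of any two one-site observables converges absolutely to their correlation at every distance $m\ge1$.*

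*Proof.* Put $M=\mathsf R_{2,0}^{t_2}\mathsf R_{0,1}e^{\tau b\sigma^z_0/2}$. This operator commutes with $\sigma^z_0+\sigma^z_1-\sigma^z_2$. Distributing the field in (4.1) over the $N$ factors is therefore a similarity transformation on the spaces $1,\dots,2N$.

Regard $M$ as a matrix on the spaces $1,2$ whose entries act on space $0$. At $\tau=0$ it equals $\sum_{i,j,l}|l\rangle\langle j|\otimes|jl\rangle\langle ii|$. Choose an orthonormal basis $e_0,\dots,e_3$ with $e_0=2^{-1/2}\sum_i|ii\rangle$. Then $M^{00}(0)=I$ and $M^{\mu a}(0)=0$ for $a\ge1$. Conjugation by $\operatorname{diag}(1,\sqrt\tau,\sqrt\tau,\sqrt\tau)$ brings $M$ into the form (Q2) and defines $g,A_a,B_a$.

To check (Q1), contract $L$ copies of $M$ around the ring. By (Q2) the result is
$$I-\tau\sum_x\Big(g_x-\sum_aA_{a,x}B_{a,x+1}\Big)+O(\tau^2).$$
It is also the product of the field factor and two row transfer matrices. These two matrices are mutually inverse cyclic shifts, each multiplied by $I-\frac\tau2\sum_xh^0_{x,x+1}+O(\tau^2)$. The result therefore equals $I-\tau H_L+O(\tau^2)$, which proves (Q1).

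For $b=0$ and $\Delta\ge0$, another choice in (Q1) is
$$g=J\Delta,\qquad (A_1,A_2,A_3)=\sqrt J\,(\sigma^x,\sigma^y,\sqrt\Delta\,\sigma^z),\qquad B_a=-A_a .$$
Time reversal changes the sign of each Pauli matrix, so Theorem 3.10 applies. ∎

The last argument applies equally to zero-field XYZ chains of any spin with non-negative couplings.

We now disprove (P2) for general chains. Take $d=8$ with orthonormal basis $\mathsf l,\mathsf r,\mathsf p_\pm,\mathsf a_\pm,\mathsf b_\pm$, and put
$$\begin{aligned}-h={}&\sum_{\epsilon=\pm}\big(|\mathsf p_\epsilon\mathsf r\rangle\langle\mathsf l\,\mathsf p_\epsilon|+|\mathsf l\,\mathsf p_\epsilon\rangle\langle\mathsf p_\epsilon\mathsf r|\big)\\&+\sum_{\sigma,\epsilon=\pm}\sigma\epsilon\big(|\mathsf a_\sigma\mathsf p_\epsilon\rangle\langle\mathsf a_\sigma\mathsf p_\epsilon|+|\mathsf p_\epsilon\mathsf b_\sigma\rangle\langle\mathsf p_\epsilon\mathsf b_\sigma|\big).\end{aligned}$$
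Let $X=\sum_\sigma\sigma|\mathsf a_\sigma\rangle\langle\mathsf a_\sigma|$ and $Y=\sum_\sigma\sigma|\mathsf b_\sigma\rangle\langle\mathsf b_\sigma|$.

**Theorem 4.2.** *For this chain and every $\beta>0$,*
$$0<f_m(0)=\exp(-2m\log m+O(m)),\qquad m\ge3,$$
*while $\sum_na_{\lambda,n}=0$ for every $\lambda$. Thus the limiting static series is identically zero, and (P2) fails at every distance $m\ge3$.*

*Proof.* In a basis configuration, call a maximal string $\mathsf l\cdots\mathsf l\,\mathsf p_\epsilon\,\mathsf r\cdots\mathsf r$ a *block*. The runs of $\mathsf l$ and $\mathsf r$ may be empty. Blocks are disjoint, and the off-diagonal terms of $h$ move $\mathsf p_\epsilon$ within its block.

A block never begins with $\mathsf r$ or ends with $\mathsf l$. Hence the positions of the blocks, their signs $\epsilon$, and all letters outside them are conserved. These data label invariant sectors. In each sector, $H_L$ is a sum of independent one-particle operators, one for each block.

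Only sectors with some $\mathsf a_\sigma$ at site $0$ and some $\mathsf b_{\sigma'}$ at site $m$ contribute to $\operatorname{tr}(e^{-\beta H_L}XY_m)$. Suppose that $\{1,\dots,m-1\}$ is not a block. Reverse the following signs:

- the sign $\sigma$;
- the sign of the block starting at site $1$, if there is one;
- the sign of a letter $\mathsf b$ directly following that block, if there is one.

Such a letter $\mathsf b$ cannot be at site $m$. This involution on sectors preserves the spectrum and reverses the sign of $XY_m$. Hence these sectors cancel.

In the remaining sectors the sites $0,\dots,m$ decouple from the rest of the ring. Therefore
$$\operatorname{tr}(e^{-\beta H_L}XY_m)=e_mZ^{\rm open}_{L-m-1},\qquad e_m=\sum_{\sigma,\sigma',\epsilon}\sigma\sigma'\operatorname{tr}e^{\beta(\mathsf A+\sigma\epsilon P_1+\sigma'\epsilon P_{m-1})}.$$
Here $Z^{\rm open}$ is the partition function with free ends, $\mathsf A$ is the adjacency matrix of the path $\{1,\dots,m-1\}$, and $P_j$ projects onto its vertex $j$.

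Attach a loop to each end of the path. Expanding the exponential gives $e_m=8\sum_n\beta^nw_n/n!$, where $w_n$ counts the closed walks of length $n$ that use each loop an odd number of times. We have
$$w_n=0\ \text{ for } n<2m-2,\qquad w_{2m-2}\ge1,\qquad w_n\le m2^n .$$
Thus
$$\frac{8\beta^{2m-2}}{(2m-2)!}\le e_m\le\frac{8me^{2\beta}(2\beta)^{2m-2}}{(2m-2)!}.$$

Removing $m+2$ bonds from the ring shows that
$$\big|\log Z_L-\log\big(d^{m+1}Z^{\rm open}_{L-m-1}\big)\big|\le\beta(m+2)\|h\|$$
uniformly in $L$. Letting $L\to\infty$ gives the assertion about $f_m(0)$.

In particular $f_m(0)=O(r^m)$ for every $r>0$. Theorem 3.8 at $t=0$ and Remark 3.1 then give $\sum_na_{\lambda,n}=0$ for every $\lambda$. ∎
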